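\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\inte}{\operatorname{int}}

\begin{document}

\title{Equichordal pairs of convex bodies are concentric balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{convex bodies, equichordal property, ellipsoids}

\begin{abstract}
Let $L\subset\inte K$ be convex bodies in $\R^d$, $d\ge3$. A chord of $K$ touching $L$ is split by the contact point into parts of lengths $a$ and $b$. Ryabogin asked whether $K$ and $L$ must be concentric balls if $a^i+b^i$ is the same for all such chords. We prove that they must, for every real $i$, with no smoothness or symmetry assumptions. More generally, if $b$ is any function of $a$, then $K$ and $L$ are concentric homothetic ellipsoids. For $i>1$ the value of $a^i+b^i$ may be allowed to depend on the supporting hyperplane containing the chord. For $i=1$ it may not, which disproves a conjecture of Aguilar-Arteaga, Ayala-Figueroa, Jer\'onimo-Castro and Morales-Amaya.
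\end{abstract}

\maketitle

\section{Introduction}

Consider convex bodies $L\subset\inte K$ in $\R^d$. For $p\in\inte K$ and $v\in S^{d-1}$ put
$$\rho(p,v)=\max\{t:\ p+tv\in K\}.$$
Call $(p,v)$ a \emph{supporting pair} if $p\in\partial L$ and the line $p+\R v$ misses $\inte L$. The point $p$ then splits the chord of $K$ on this line into parts of lengths $\rho(p,\pm v)$. For $i\in\R$, the bodies have the \emph{$i$-equichordal property} if, for some $\sigma>0$ and all supporting pairs,
\begin{equation}\label{equi}
\rho(p,v)^i+\rho(p,-v)^i=2\sigma^i .
\end{equation}
For $i=0$ this is read as $\rho(p,v)\rho(p,-v)=\sigma^2$. The following question was posed by Ryabogin \cite[Problem 1]{R} for strictly convex $L$.

\begin{problem}\label{prob}
Does the $i$-equichordal property force $K$ and $L$ to be concentric Euclidean balls?
\end{problem}

In the plane there are counterexamples, for instance for $i=1$ and $i=0$; see \cite{R}, \cite{JJM}, \cite{GJJM}. Let $d\ge3$. The case where $L$ is a ball goes back to Barker and Larman \cite{BL}; see also \cite{GJJM} for $i=0,-1$. The main theorem of \cite{R} gives an affirmative answer for $i=d+1$ when both bodies are of class $C^2$ and $L$ is a body of revolution, and it is remarked there that other exponents can be treated likewise. For $i=1$, where only the length of the whole chord matters, Jer\'onimo-Castro, Jimenez-Lopez and Morales-Amaya \cite[Theorem 7]{JJM} gave an affirmative answer for strictly convex $K$. That restriction is removed by \cite[Theorem 1]{AAJM}. Finally, if every chord is bisected by its contact point, then the bodies are homothetic ellipsoids, by a theorem of Olovjanischnikoff \cite{O}.

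The exponent $d+1$ was singled out in \cite{R} because a counterexample might have led to a non-spherical body floating in every position, as in Ulam's problem. Such bodies were later constructed in \cite{R2}.

We settle Problem \ref{prob} for all $d\ge 3$, all exponents and all bodies.

\begin{theorem}\label{T1}
Let $d\ge3$ and $i\in\R$. Any convex bodies $L\subset\inte K$ in $\R^d$ with the $i$-equichordal property are concentric Euclidean balls.
\end{theorem}

The form of (\ref{equi}) turns out to be unimportant. What matters is that one length determines the other.

\begin{theorem}\label{T2}
Let $L\subset\inte K$ be convex bodies in $\R^d$, $d\ge3$. There is a function $F:(0,\infty)\to(0,\infty)$ such that
\begin{equation}\label{F}
\rho(p,-v)=F(\rho(p,v))\qquad\text{for all supporting pairs }(p,v)
\end{equation}
if and only if $K$ and $L$ are concentric homothetic ellipsoids.
\end{theorem}

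Nothing is assumed about $F$. The case $F(t)=t$ is the result of Olovjanischnikoff mentioned above, which we recover along the way. For $i>1$, and so for $i=d+1$, Theorem \ref{T1} can also be strengthened in another direction.

\begin{theorem}\label{T3}
Let $L\subset\inte K$ be convex bodies in $\R^d$, $d\ge3$, and let $i>1$. Suppose that for every supporting hyperplane $H$ of $L$ and every $p\in L\cap H$, equality (\ref{equi}) holds for all unit vectors $v$ parallel to $H$, with a constant $\sigma=\sigma(p,H)$. Then $K$ and $L$ are concentric Euclidean balls.
\end{theorem}

The examples in Section \ref{ex} show the limits of these statements. Theorem \ref{T1} fails for $i=\pm\infty$. In Theorem \ref{T2} it is not enough that the longer part determines the shorter one. Theorem \ref{T3} fails for $i=1$, contrary to \cite[Conjecture 2]{AAJM}, and also for $i=0,-1$. We do not decide whether Theorem \ref{T3} holds for the other exponents $i<1$.

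The proofs take place in $\R^3$. We compare two infinitesimal motions of a chord: a rotation about the contact point, and a translation along $\partial L$ in the conjugate direction, in the classical sense of Dupin. This gives an ordinary differential equation for almost every tangent section of $K$. We deduce that these sections are ellipses, and then that they lie on one quadric.

\smallskip
{\bf Notation and basic definitions.}
Convex bodies are compact and have interior points. A boundary point is \emph{regular} if it lies in only one supporting hyperplane. In Sections \ref{s2}--\ref{s4} we take $d=3$. For a regular $p\in\partial L$ we write $H_p$ for the supporting plane, and put
$$T_p=H_p-p,\qquad E_p=\partial K\cap H_p.$$
On $\partial L$, ``almost every'' refers to surface area. The spaces of real linear and quadratic forms in $(\cos\theta,\sin\theta)$ are denoted by $\mathcal P_1$ and $\mathcal P_2$. We use three known facts.
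\begin{itemize}
\item[(i)] The non-regular boundary points of a convex body in $\R^3$ are covered by countably many compact sets of finite length, that is, of finite one-dimensional Hausdorff measure (Anderson and Klee; see \cite[Theorem 2.2.5]{S}).
\item[(ii)] A convex function $f$ has at almost every $x$ a gradient and a symmetric matrix $A\ge0$ such that all subgradients of $f$ at $x+h$ equal $\nabla f(x)+Ah+o(|h|)$ (Alexandrov; see \cite[Theorem 14.25]{V}).
\item[(iii)] If $f$ is a real function on an interval and $Z\subset\R$ is a null set, then $f'=0$ at almost every point of $f^{-1}(Z)$ where $f'$ exists \cite{SV}.
\end{itemize}

\section{Auxiliary statements, the tangent sections of $K$ in $\R^3$}\label{s2}

\subsection{Two motions of a chord}
Cover $\partial L$ by finitely many graphs of Lipschitz convex functions over open discs, and work on one of them. Derivatives and density points refer to the graph coordinates. Choose a Borel field $N(q)$ of outer unit normals, and an orthonormal basis $v_1(q),v_2(q)$ of $N(q)^\perp$ depending smoothly on $N(q)$. A prime will denote $\partial_\theta$. Put
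$$v(q,\theta)=v_1(q)\cos\theta+v_2(q)\sin\theta,\qquad w=v',$$
$$a(q,\theta)=\rho(q,v(q,\theta)),\qquad b(q,\theta)=a(q,\theta+\pi).$$
The function $\rho$ is locally Lipschitz, since it is concave in $p$ and $1/\rho$ is the restriction of a convex function of $v$. In particular, $a$ and $b$ are Lipschitz in $\theta$.

By (ii), almost every $p$ is a regular point at which $N$ is differentiable. The differential $S=S_p$ is a symmetric non-negative operator on $T_p$. We call $p$ \emph{umbilic} if $S$ is a multiple of the identity, possibly zero. For $f\in T_p$ we have
$$\partial_fv=\omega(f)w-(Sf\cdot v)N,$$
where $\omega(f)=\partial_fv_1\cdot v_2$ does not depend on $\theta$. To discount the rotation of the basis, we use the directional derivative
$$\nabla_f=\partial_f-\omega(f)\partial_\theta .$$

\begin{lemma}\label{motion}
For almost every $p$ the following holds for almost every $\theta$. The functions $a,b$ are differentiable at $(p,\theta)$, and for all $f\in T_p$ with $Sf\cdot v=0$,
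\begin{equation}\label{conj}
\nabla_fa=-f\cdot v+(f\cdot w)\frac{a'}a,\qquad
\nabla_fb=f\cdot v-(f\cdot w)\frac{b'}b .
\end{equation}
\end{lemma}

\begin{proof}
It suffices to treat $a$. Suppose that $p+av$ is a regular point of $\partial K$, with outer normal $n$. Then $n\cdot v>0$. The point $q+a(q,\vartheta)v(q,\vartheta)$ stays on $\partial K$, and its displacement from $p+av$ is $O(|q-p|+|\vartheta-\theta|)$. Hence the $n$-component of the displacement is of smaller order. It follows that $a$ is differentiable at $(p,\theta)$ and, since $\nabla_fv=0$, that
$$n\cdot(a'v+aw)=0,\qquad n\cdot(f+v\,\nabla_fa)=0 .$$
This gives (\ref{conj}).

To deal with non-regular endpoints, note that three distinct planes $H_{p_1},H_{p_2},H_{p_3}$ have at most one common point. Indeed, if they shared a line, their outer normals would lie in an open half-plane. One normal, say the third, would be a positive combination of the other two. This forces $p_3\in H_{p_1}\cap H_{p_2}$, although $p_3$ is regular. Consequently, a set of finite length meets only countably many of the planes $H_p$ in sets of positive length. By (i), unless $H_p$ belongs to a countable exceptional family, the endpoint $p+av$ is regular for almost every $\theta$.

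If $H$ is exceptional, almost every $p\in L\cap H$ is interior to $L\cap H$ relative to $H$. For $q$ near such a point, all our chords lie in $H$. We may then apply the first paragraph to the planar body $K\cap H$, which has only countably many non-regular points.
\end{proof}

We fix a Borel set of full measure consisting of such points $p$, and call them \emph{good}. At a good point put
$$k=Sv\cdot v\in\mathcal P_2,\qquad \tau=Sv\cdot w=k'/2,\qquad e=e(\theta)=kw-\tau v .$$
The vector $e$ is $Sv$ turned through a right angle. Thus $Se\cdot v=0$,
\begin{equation}\label{elin}
e(\theta)=e(0)\cos\theta+e(\pi/2)\sin\theta,
\end{equation}
and (\ref{conj}) gives, for almost every $\theta$,
\begin{equation}\label{key}
\nabla_ea=\tau+k\frac{a'}a,\qquad \nabla_eb=-\tau-k\frac{b'}b .
\end{equation}

If a good point $p$ is a density point of a set $\Omega$, then for every $f\in T_p$ we can find
\begin{equation}\label{dens}
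q_j\in\Omega,\quad t_j\downarrow0\qquad\text{with}\qquad (q_j-p)/t_j\to f .
\end{equation}
So $\partial_f$ can be computed using only points of $\Omega$.

\subsection{The function $F$ and two simple cases}
In the rest of this section we assume (\ref{F}).

\begin{lemma}\label{inv}
The values of $\rho$ on supporting pairs fill a compact interval $I$. Either $F(t)=t$ on $I$, or $I$ is non-degenerate and $F$ is a continuous strictly decreasing involution of $I$.
\end{lemma}

\begin{proof}
The pairs consisting of a point of $\partial L$ and an outer unit normal at that point form a continuous image of a sphere enclosing $L$, by the nearest point map. A pair $(p,v)$ is supporting exactly when $v$ is orthogonal to an outer normal at $p$. So the supporting pairs form a compact connected set, and $I$ is a compact interval. The graph of $F|_I$ is compact, whence $F|_I$ is continuous. Replacing $v$ by $-v$ gives $F(F(t))=t$. Thus $F|_I$ is strictly monotone, and an increasing involution is the identity.
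\end{proof}

\begin{lemma}\label{bis}
If $F(t)=t$ on $I$, then $E_p$ is an ellipse centered at $p$ for every good $p$.
\end{lemma}

\begin{proof}
Here $a=b$, so both right-hand sides in (\ref{conj}) vanish. If $S=0$, the choice $f=v$ gives a contradiction. Hence $k\not\equiv0$. By (\ref{key}), $(ka^2)'=2a^2(\tau+ka'/a)=0$ almost everywhere. So $ka^2$ is a positive constant, which is the polar equation of a centered ellipse.
\end{proof}

In Lemmas \ref{umb}--\ref{circle} we assume the second alternative of Lemma \ref{inv}, and $\sigma$ denotes the unique fixed point of $F$ in $I$. Since $a-b$ changes sign under $\theta\mapsto\theta+\pi$, each interval $I_p=a(p,\R)$ contains $\sigma$. Also $F(I_p)=I_p$.

\begin{lemma}\label{umb}
At every good umbilic point, $a\equiv\sigma$.
\end{lemma}

\begin{proof}
As $F$ decreases, the derivatives of $a$ and $b$ in any one direction have non-positive product. But (\ref{conj}) with $f=w$ gives $\nabla_wa\,\nabla_wb=-a'b'/(ab)$. Hence $a'b'=0$ almost everywhere.

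Suppose that $a'(\theta_0)$ exists and is non-zero. The derivative of the radial function of a planar convex body is continuous on the set where it exists. Thus $a'\ne0$, and so $b'=0$, almost everywhere near $\theta_0$. Then $b$ and $a=F(b)$ are constant near $\theta_0$, a contradiction. Therefore $a$ is constant.
\end{proof}

\subsection{The sections at non-umbilic points}
Let $\Omega_0$ be the set of good non-umbilic points. At such a point the eigenvectors of $S$ divide the circle of directions into four quadrants. Inside each quadrant, $k>0$ and $\tau\neq0$.

\begin{lemma}\label{ode}
There are a Borel function $\Phi$ on $I$ and a set $\Omega$ of full measure in $\Omega_0$ such that for every $p\in\Omega$ and almost every $\theta$,
\begin{equation}\label{aut}
a'=\frac{\tau}{k}\,\Phi(a)\ne0,\qquad \tau\,(a+b)'>0 .
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{key}), $\nabla_ea-ka'/a=\tau$. So the differential of $a$ is non-zero almost everywhere on $\Omega_0\times\R$. Applying (iii) in each of the three coordinates, together with Fubini's theorem, we obtain:
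\begin{equation}\label{null}
\text{if $Z\subset\R$ is null, then $a\notin Z$ almost everywhere on $\Omega_0\times\R$.}
\end{equation}
The monotone function $F$ has a finite derivative almost everywhere. By (\ref{null}), for $p$ in a set $\Omega_1$ of full measure in $\Omega_0$, it has one at $a(p,\theta)$ for almost every $\theta$. Substituting $b'=F'(a)a'$ and $\nabla_eb=F'(a)\nabla_ea$ into (\ref{key}), we get
\begin{equation}\label{raw}
\tau\,(1+F'(a))=-kF'(a)\,a'\Big(\frac1a+\frac1b\Big).
\end{equation}
Since $\tau\ne0$, we have $F'(a)\ne0$, and so $F'(a)<0$. Define
$$\Phi(t)=-\frac{1+F'(t)}{F'(t)}\cdot\frac{tF(t)}{t+F(t)}$$
where $F'(t)$ is finite and non-zero, and $\Phi(t)=0$ elsewhere. Then $a'=\tau\Phi(a)/k$ for $p\in\Omega_1$ and almost every $\theta$.

A Lipschitz function of one variable maps null sets, and also the set where its derivative vanishes, to null sets. Hence $\{t\in I_p:\Phi(t)=0\}$ is null for every $p\in\Omega_1$. The intervals $I_p$, $p\in\Omega_1$, have a common point, so their union is the union of countably many of them. Thus the zeros of $\Phi$ in this union form a null set. A second application of (\ref{null}) gives $a'\ne0$ almost everywhere on $\Omega_1\times\R$. Multiplying (\ref{raw}) by $a'$ now gives the inequality in (\ref{aut}).
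\end{proof}

The function $\Phi$ does not depend on $p$. This ties the different sections together.

\begin{lemma}\label{shape}
For every $p\in\Omega$ there are an angle $\theta_p$, with $v(p,\theta_p)$ an eigenvector of $S_p$, and an increasing homeomorphism $W_p:I_p\to[-1,1]$ such that $W_p(\sigma)=0$ and
\begin{equation}\label{W}
W_p(a(p,\theta))=\sin(\theta-\theta_p)\qquad\text{for all }\theta .
\end{equation}
For $p,q\in\Omega$, the functions $W_p$ and $W_q$ differ on $I_p\cap I_q$ by a positive constant factor.
\end{lemma}

\begin{proof}
By (\ref{aut}), $a+F(a)$ is strictly monotone on each closed quadrant. So $a$ is strictly monotone there, and it cannot take two distinct values $t$ and $F(t)$ there. In particular, $a\ne\sigma$ inside the quadrants. Since $\sigma\in I_p$, we can choose an eigendirection $\theta_p$ such that each of the two functions
$$h(\theta)=a(p,\theta_p+\theta),\qquad h(\theta)=a(p,\theta_p+\pi-\theta),\qquad 0\le\theta\le\pi/2,$$
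increases strictly from $\sigma$ to $\max I_p$.

In both cases the corresponding value of $k$ is $\kappa(\theta)=k_1+(k_2-k_1)\sin^2\theta$, where $k_1\ne k_2$ are the eigenvalues of $S_p$. Equation (\ref{aut}) reads $\kappa'/\kappa=2h'/\Phi(h)$. Put $W=\sin\circ\, h^{-1}$. The monotone Lipschitz substitution $t=h(\theta)$ gives
$$\log\frac{k_1+(k_2-k_1)W(t_2)^2}{k_1+(k_2-k_1)W(t_1)^2}=\int_{t_1}^{t_2}\frac{2\,dt}{\Phi(t)},\qquad \sigma<t_1<t_2<\max I_p .$$
Therefore any two of the functions $k_1+(k_2-k_1)W^2$, coming from the same point or from different points, are proportional on their common domain. Subtracting their values at $\sigma$, we see that the functions $W$ themselves are proportional.

The two functions $W$ coming from the point $p$ both equal $1$ at $\max I_p$, so they coincide. Call this function $W_p$, and extend it to $I_p$ by $W_p(F(t))=-W_p(t)$. All the assertions follow.
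\end{proof}

\begin{lemma}\label{circle}
If $p\in\Omega$ is a density point of $\Omega$, then $E_p$ is a circle and $ab\equiv\sigma^2$ at $p$.
\end{lemma}

\begin{proof}
Shift $\theta$ so that $\theta_p=0$, and put $G(q,\theta)=W_p(a(q,\theta))$. By (\ref{aut}) and (\ref{W}), for almost every $\theta$ the value $a=a(p,\theta)$ is interior to $I_p$ and $W_p'(a)=\cos\theta/a'$. So for almost every $\theta$ the function $G$ is defined near $(p,\theta)$ and differentiable at that point.

By Lemma \ref{shape}, for $q\in\Omega$ the function $G(q,\cdot)$ agrees, wherever it is defined, with an element of $\mathcal P_1$. The space $\mathcal P_1$ is closed under convergence almost everywhere. Hence (\ref{dens}) gives $\partial_fG(p,\cdot)\in\mathcal P_1$ for each fixed $f\in T_p$. As $G'(p,\theta)=\cos\theta$, also $\nabla_fG(p,\cdot)\in\mathcal P_1$. By (\ref{elin}) and (\ref{key}), the function
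$$\nabla_{e(\theta)}G(p,\theta)=\cos\theta\,\Big(\frac{\tau}{a'}+\frac ka\Big)$$
agrees almost everywhere with an element of $\mathcal P_2$.

The reflection $\theta\mapsto\pi-\theta$ preserves $a$ and $k$, and changes the signs of $a'$, $\tau$ and $\cos\theta$. So this element of $\mathcal P_2$ changes sign, and it must be a multiple of $\sin\theta\cos\theta$. Thus, for some constant $C$,
\begin{equation}\label{sine}
\frac{\tau}{a'}+\frac ka=C\sin\theta\qquad\text{almost everywhere.}
\end{equation}
Near $\theta=0$ we have $a'>0$ almost everywhere, while $\tau=(k_2-k_1)\sin\theta\cos\theta$ changes sign. Letting $\theta\to0$ from the side where $\tau>0$, we get $k_1/\sigma\le0$. Hence $k_1=0$ and $k=k_2\sin^2\theta$, with $k_2>0$. Now (\ref{sine}) becomes $k_2(a\sin\theta)'=Caa'$, and so
$$2k_2\,a\sin\theta=C(a^2-\sigma^2).$$
In particular, $C\ne0$. This is the polar equation of a circle, and the product of its two roots $a$ and $-b$ is $-\sigma^2$.
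\end{proof}

\subsection{Conclusions}
Consider the following two conditions.
\begin{itemize}
\item[(A)] For almost every $p\in\partial L$, we have $L\cap H_p=\{p\}$ and $E_p$ is an ellipse centered at $p$.
\item[(B)] There is $\sigma>0$ such that, for almost every $p\in\partial L$, we have $L\cap H_p=\{p\}$, $E_p$ is a circle, and $ab\equiv\sigma^2$ at $p$.
\end{itemize}

\begin{proposition}\label{P1}
If $d=3$ and (\ref{F}) holds, then (A) or (B) holds.
\end{proposition}

\begin{proof}
If $F(t)=t$ on $I$, every point of $L\cap H_p$ is a center of $E_p$, and Lemma \ref{bis} gives (A). Otherwise Lemmas \ref{umb} and \ref{circle}, with the Lebesgue density theorem, show that $E_p$ is a circle and $ab\equiv\sigma^2$ for almost every $p$. Each point of $L\cap H_p$ bisects some chord of this circle, and by (\ref{F}) that chord has length $2\sigma$. So all points of the convex set $L\cap H_p$ are equidistant from the center of the circle. This set is therefore a single point, and (B) holds.
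\end{proof}

\section{Auxiliary statements, the constant depends on the plane}\label{s3}

This section is needed only for Theorem \ref{T3}. We assume its hypotheses, with $d=3$, and prove (A). At umbilic points we now put $k=1$, $\tau=0$, $e=w$. Formulas (\ref{elin}) and (\ref{key}) remain true.

\subsection{A linear system}
Put $m=(i-1)/2>0$ and
$$c=a^i+b^i,\qquad y=\frac{a^{i-1}-b^{i-1}}{i-1},\qquad M=a^{i-2}+b^{i-2},\qquad u=\frac1a-\frac1b .$$
The function $c$ does not depend on $\theta$, and $y(\theta+\pi)=-y(\theta)$. At a good point, $\ell=\nabla_ec/i$ belongs to $\mathcal P_1$ by (\ref{elin}), and (\ref{key}) gives
\begin{equation}\label{lin}
ky'+mk'y=\ell .
\end{equation}
Where $k\neq0$, this says that $(k^my)'=k^{m-1}\ell$. Let $R=\nabla_{e(\theta)}y$. From (\ref{key}) and $a^{i-1}a'+b^{i-1}b'=0$ we obtain
\begin{equation}\label{ids}
R=\tau M+kuy',\qquad M'=(i-2)uy',\qquad M=(i-1)uy+\frac c{ab}.
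\end{equation}
Together with (\ref{lin}), these yield
\begin{equation}\label{R}
R=\ell\Big(\frac1a-\frac1b\Big)+\frac{c\tau}{ab}.
\end{equation}

\begin{lemma}\label{umb2}
At almost every umbilic point, $y\equiv0$.
\end{lemma}

\begin{proof}
At good umbilic points $y'=\ell$, so $y\in\mathcal P_1$. Let $p$ be a density point of this set and belong to it. By (\ref{dens}) and (\ref{elin}), $R=uy'$ lies in $\mathcal P_2$. Suppose that $y\not\equiv0$, and shift $\theta$ so that $y=y_0\cos\theta$. Since $c$ and $y$ determine $a$ and $b$, the function $u$ is even. So $R$ is odd, and hence is a multiple of $\sin\theta\cos\theta$. Thus $u$ is a constant multiple of $y$. By analyticity this relation holds on the whole arc $a^i+b^i=c$, $a,b>0$. But on this arc $y$ is bounded and $u$ is not.
\end{proof}

Let $\Omega_*$ be the set of good non-umbilic points at which $y\not\equiv0$.

\begin{lemma}\label{var}
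Let $p\in\Omega_*$ be a density point of $\Omega_*$. Then $k>0$ and $\ell\not\equiv0$. Moreover, $R=z_1\cos\theta+z_2\sin\theta$ almost everywhere, where $z_1,z_2$ are real analytic and satisfy
\begin{equation}\label{z}
kz_n'+mk'z_n=\hat k_ny'+m\hat k_n'y-\hat\ell_n,\qquad n=1,2,
\end{equation}
for some $\hat k_n\in\mathcal P_2$ and $\hat\ell_n\in\mathcal P_1$.
\end{lemma}

\begin{proof}
For $q\in\Omega_*$ and $y=y(q,\cdot)$, define a linear map on $\mathcal P_2\times\mathcal P_1$ by
$$\mathcal A_q(\hat k,\hat\ell)=\hat ky'+m\hat k'y-\hat\ell .$$
Its kernel contains the pair $(k,\ell)$ belonging to $q$. It contains no pair with $\hat k=\sin^2(\theta-\theta_1)$. Indeed, for such a pair $\hat\ell(\theta_1)=0$, because $y$ is Lipschitz. So $\hat\ell$ does not change sign on $[\theta_1,\theta_1+\pi]$. Then $\hat k^my$ is monotone on this interval and vanishes at both ends, which gives $y\equiv0$.

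It follows that $k>0$. The kernel is one-dimensional, since $\hat k=0$ forces $\hat\ell=0$, and any two-dimensional space of quadratic forms containing $k$ contains a form of rank one. Also $\ell\not\equiv0$, since otherwise $k^my$ would be constant and hence zero. By (\ref{lin}), $y$ is real analytic in $\theta$.

Fix an inner product on $\mathcal P_2\times\mathcal P_1$, and let $\lambda=(k,\ell)$ be the pair at $p$. Given $f\in T_p$, take $q_j\in\Omega_*$ and $t_j$ as in (\ref{dens}). Choose unit vectors $\lambda_j=s_j\lambda+\mu_j\in\ker\mathcal A_{q_j}$, with $s_j\ge0$ and $\mu_j\perp\lambda$. Then
$$\mathcal A_p\mu_j=(\mathcal A_p-\mathcal A_{q_j})\lambda_j .$$
The quotients $(y(q_j,\cdot)-y(p,\cdot))/t_j$ are uniformly bounded and converge almost everywhere to $z=\partial_fy(p,\cdot)$. Integrating by parts, we see that the integral of the right-hand side against any smooth test function is $O(t_j)$. Since $\mathcal A_p$ is injective on the finite-dimensional space $\lambda^\perp$, we get $\mu_j=O(t_j)$ and $s_j\to1/|\lambda|$.

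Divide by $t_j$ and pass to a subsequence. In the limit, the distribution $kz'+mk'z$ lies in the range of $\mathcal A_p$. Differentiating (\ref{lin}) shows that the same is true for $z=y'$, and therefore for $z=\nabla_fy$. In particular, $\nabla_fy$ agrees almost everywhere with a real analytic function. It remains to take $f=e(0)$ and $f=e(\pi/2)$.
\end{proof}

\subsection{Continuation to complex angles}

\begin{lemma}\label{cx}
The set $\Omega_*$ has measure zero.
\end{lemma}

\begin{proof}
Otherwise, fix $p$ as in Lemma \ref{var}. Since $k$ is positive and non-constant, its complex zeros are simple and non-real, and $\ell$ does not vanish at them. Solutions $(y,z_1,z_2)$ of the linear system (\ref{lin}), (\ref{z}) continue analytically along all paths in $X=\mathbb C\setminus\{k=0\}$. The solutions of the homogeneous system are
\begin{equation}\label{hom}
k^{-m}\big(C,\ C_1+Cm\hat k_1/k,\ C_2+Cm\hat k_2/k\big),\qquad C,C_1,C_2\in\mathbb C .
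\end{equation}
If $h$ is holomorphic at a zero $\theta_0$ of $k$, then so is $k^{-m}\int_{\theta_0}^\theta k^{m-1}h$. Hence the system has a solution holomorphic at $\theta_0$. So all branches of $y$ and $R$ near $\theta_0$ have the form
\begin{equation}\label{loc}
y=h_0+Ck^{-m},\qquad R=h_1+h_2k^{-m-1},
\end{equation}
with $h_0,h_1,h_2$ holomorphic at $\theta_0$.

\emph{Equation (\ref{lin}) has no entire solution.} Such a solution would be unique, because $k^{-m}$ is not entire, and so it would be $2\pi$-periodic. For large $s=|\operatorname{Im}\theta|$ we have $|k|\asymp e^{2s}$ and $|\ell|=O(e^s)$. Integrating $(k^my)'=k^{m-1}\ell$ along vertical lines shows that the solution tends to zero uniformly as $s\to\infty$. By Liouville's theorem it vanishes, contrary to $\ell\not\equiv0$.

Next we continue $a$ and $b$. They are real analytic on $\R$, since $(a,b)\mapsto(c,y)$ has non-zero Jacobian. By (\ref{ids}), $kM'+(i-2)\tau M=(i-2)R$, so $M$ is holomorphic on the universal cover of $X$. Then
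$$u=\frac{R-\tau M}{ky'},\qquad \frac1{ab}=\frac{M-(i-1)uy}{c},\qquad \Big(\frac1a+\frac1b\Big)^2=u^2+\frac4{ab}$$
are meromorphic there, and none of them vanishes identically. Their zeros and poles project to a countable set $Y\subset X$. Along every path in $X\setminus Y$ the functions $\log a$ and $\log b$ continue analytically, and the formulas defining $c$ and $y$ persist, as does (\ref{R}). Choose a real base point $\theta_*\notin Y$ with
\begin{equation}\label{base}
c^{1/i}\ell(\theta_*)\ne c\,\tau(\theta_*).
\end{equation}
This is possible because $\ell$ and $\tau$ are linearly independent. All paths below start at $\theta_*$ and are perturbed so as to miss $Y$.

\smallskip
{\it Case 1: $m$ is rational but not an integer.}
Consider a loop that runs towards a zero of $k$, circles it once, and returns the same way. It acts on the complex affine line of solutions of (\ref{lin}) as a homothety with ratio different from $1$. The center is the solution that is holomorphic at that zero. As there is no entire solution, two such loops have different centers. Their commutator $\gamma$ acts on this line as a non-zero translation. Since $\gamma$ preserves $k^{-m}$, by (\ref{hom}) it also acts as a translation on the solutions of the whole system.

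Thus, after $n$ circuits of $\gamma$, the values of $y$ and $R$ at $\theta_*$ are affine functions of $n$, and the first is non-constant. So these values satisfy $R=\alpha+\beta y$, with $\alpha,\beta$ independent of $n$.

Since $i$ is rational, the Zariski closure of the analytic arc
$$\{(a,b,y):\ a,b>0,\ \ a^i+b^i=c,\ \ (i-1)y=a^{i-1}-b^{i-1}\}$$
is an irreducible curve in $\mathbb C^3$. All continuations of $(a,b,y)$ stay on this curve. By (\ref{R}), the polynomial
$$\ell(\theta_*)(b-a)+c\,\tau(\theta_*)-ab(\alpha+\beta y)$$
has infinitely many zeros on the curve, and so vanishes on it. Letting $b\to0$ along the arc, we contradict (\ref{base}).

\smallskip
{\it Case 2: $m$ is irrational or an integer.}
Since $y$ is not entire, there is a path, ending with a segment at a zero $\theta_0$ of $k$, along which (\ref{loc}) holds with $C\ne0$. On this segment $|y|\asymp|k|^{-m}\to\infty$. As $a^i+b^i=c$, both $|a|$ and $|b|$ tend to infinity. From $b^i/a^i=-1+c/a^i$ we get
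$$\frac ba=\zeta+O(|a|^{-i}),\qquad \zeta=\exp(\pi n\sqrt{-1}/i)$$
for an odd integer $n$. Here $\zeta\ne1$, because $i$ is irrational or an integer. Furthermore,
$$(i-1)y=a^{i-1}\Big(1+\frac ab\Big)-\frac cb=(1+\zeta^{-1})a^{i-1}+O(|a|^{-1}).$$
Hence $\zeta\ne-1$ and $|a|\asymp|k|^{-1/2}$. By (\ref{R}), $aR\to\ell(\theta_0)(1-\zeta^{-1})\ne0$. Therefore $|R|\asymp|\theta-\theta_0|^{1/2}$. But by (\ref{loc}) the order of $R$ at $\theta_0$ belongs to $\mathbb Z\cup(\mathbb Z-m)$, and this set does not contain $1/2$.
\end{proof}

\begin{proposition}\label{P2}
If $d=3$, the hypotheses of Theorem \ref{T3} imply (A).
\end{proposition}

\begin{proof}
By Lemmas \ref{umb2} and \ref{cx}, for almost every $p$ we have $a\equiv b\equiv(c/2)^{1/i}$, so $E_p$ is a circle centered at $p$. Let $q\in L\cap H_p$. The two parts of a chord of $E_p$ through $q$ have constant product and constant sum of $i$-th powers. One such chord is bisected by $q$, so all of them are. Thus $q=p$.
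\end{proof}

\section{Auxiliary statements, from elliptic sections to ellipsoids}\label{s4}

Passing a quadric through pairwise intersecting conics is a classical device. For related uses, see \cite{AM} and \cite[Lemma 1]{JJM}. We need a version in which only almost all sections are known.

\begin{lemma}\label{quad}
If (A) or (B) holds, there is a non-zero polynomial $Q$ of degree at most two that vanishes on $E_p$ for almost every $p\in\partial L$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a set of full measure consisting of regular points for which $L\cap H_p=\{p\}$ and $E_p$ is an ellipse. We may assume that $L$ contains a ball of radius $r$ centered at the origin. We make two observations.

First, for $x\notin L$ the set $\{p\in\Gamma:x\in H_p\}$ is null. Indeed, a plane $\Pi$ through $0$ and $x$ contains at most two of its points, because only two lines through $x$ support $L\cap\Pi$ in $\Pi$. Now project radially onto $S^2$ and apply Fubini's theorem.

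Second, choose $\delta\in(0,r)$ with $(1-\delta/r)^{-1}L\subset\inte K$. If $p,q\in\Gamma$ and $0<|p-q|<\delta$, then $E_p\cap E_q$ consists of exactly two points. To see this, write $H_p=\{f_p=1\}$ and $H_q=\{f_q=1\}$, with linear forms of norm at most $1/r$. The form $f_p-f_q$ is positive at $p$ and negative at $q$. So $f_p(x)=f_q(x)=\mu$ for some $x\in[p,q]$, and $\mu\ge1-\delta/r$. The line $H_p\cap H_q$ therefore contains the point $x/\mu\in\inte K$.

Let $U\subset\partial L$ be non-empty and open, of diameter less than $\delta$. Choose distinct $p_1,p_2\in U\cap\Gamma$, and then $p_3\in U\cap\Gamma$ such that $H_{p_3}$ misses $E_{p_1}\cap E_{p_2}$. The three ellipses meet in six distinct points, four on each ellipse. Mark one more point on each ellipse. The polynomials of degree at most two form a space of dimension ten, so some $Q_U\ne0$ in it vanishes at all nine points. Having five zeros on each $E_{p_j}$, it vanishes on all three ellipses. For almost every $p\in U$, the plane $H_p$ misses the six intersection points. Then $Q_U$ has six distinct zeros on $E_p$, and so vanishes on $E_p$.

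Two such polynomials that vanish on ellipses in three distinct planes are proportional. Indeed, a non-trivial linear combination of them vanishes on the first plane. It is then the product of the equation of that plane and an affine function. This affine function vanishes on the other two planes, so it is zero. Thus the polynomials $Q_U$ of overlapping sets $U$ are proportional. Since $\partial L$ is connected and compact, the lemma follows.
\end{proof}

\begin{proposition}\label{P3}
If (A) or (B) holds, then $K$ and $L$ are concentric homothetic ellipsoids.
\end{proposition}

\begin{proof}
We first show that the polynomial $Q$ of Lemma \ref{quad} is constant on $\partial L$. For almost every $p$, its restriction to $H_p$ is a multiple of the equation of $E_p$.

In case (A), this restriction has a critical point at $p$. So the Lipschitz function $Q|_{\partial L}$ has zero differential almost everywhere, and is constant.

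In case (B), the quadratic part of $Q$ equals $\mu_p|x|^2$ on $T_p$. Any two of the planes $T_p$ share a line, so $\mu_p=\mu$ does not depend on $p$. For unit $v\in T_p$ we have $Q(p+tv)=\mu(t-a)(t+b)$. Hence $Q(p)=-\mu\sigma^2$ almost everywhere, and so everywhere, on $\partial L$.

Thus $Q=C$ on $\partial L$. As $Q$ is not constant, we may assume, changing its sign if necessary, that $Q(o)<C$ for some $o\in\inte L$. On every line through $o$, the polynomial $Q-C$ has a root on each side of $o$. So the quadratic part of $Q$ is positive definite, and $L=\{Q\le C\}$ is an ellipsoid. By continuity, $Q$ now vanishes on every $E_p$. These curves cover $\partial K$, whence $K=\{Q\le0\}$.
\end{proof}

\section{Proofs of Theorems \ref{T1}, \ref{T2} and \ref{T3}}

\begin{proof}[Proof of Theorem \ref{T2}]
Suppose that $L$ is an ellipsoid centered at the origin, with norm $\|\cdot\|_L$, and that $K=\lambda L$. For every supporting pair, $\|p+tv\|_L^2=1+t^2\|v\|_L^2$. Hence
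\begin{equation}\label{ell}
\rho(p,v)=\rho(p,-v)=\frac{\sqrt{\lambda^2-1}}{\|v\|_L},
\end{equation}
and (\ref{F}) holds with $F(t)=t$.

Conversely, assume (\ref{F}). Let $V$ be a three-dimensional affine subspace meeting $\inte L$. A supporting pair of $L\cap V$ in $V$ is a supporting pair of $L$. By Propositions \ref{P1} and \ref{P3}, $K\cap V$ and $L\cap V$ are concentric homothetic ellipsoids. In particular, $L$ is strictly convex.

Place the origin at the midpoint of a longest chord of $L$, so that $0\in\inte L$. If $V$ contains this chord, then the chord is a longest one of the ellipsoid $L\cap V$, which is therefore centered at the origin. Moreover, $K\cap V=\lambda(L\cap V)$, where $\lambda$ is determined by the line of the chord and so does not depend on $V$. Any two vectors lie in such a $V$. Hence $K=\lambda L$, $L=-L$, and $\|\cdot\|_L$ satisfies the parallelogram law. Thus $L$ is an ellipsoid.
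\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
For every $i\in\R$, the $i$-equichordal property determines $\rho(p,-v)$ from $\rho(p,v)$. So Theorem \ref{T2} applies, and (\ref{ell}) gives $\|v\|_L=\sqrt{\lambda^2-1}/\sigma$ for all $v\in S^{d-1}$. Hence $L$ and $K=\lambda L$ are concentric balls.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $V$ be a three-dimensional affine subspace meeting $\inte L$. Every supporting plane of $L\cap V$ in $V$ lies in a supporting hyperplane of $L$, so the hypothesis passes to $K\cap V$ and $L\cap V$. By Propositions \ref{P2} and \ref{P3}, these sections are concentric homothetic ellipsoids. Every supporting line lies in some $V$, so (\ref{F}) holds with $F(t)=t$. By Theorem \ref{T2} we have (\ref{ell}). The hypothesis now says that $\|v\|_L$ is constant on every great subsphere of $S^{d-1}$. Since $d\ge3$, it is constant on $S^{d-1}$.
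\end{proof}

\section{Examples}\label{ex}

All the examples work in every dimension $d\ge3$.

\begin{example}[Theorem \ref{T1} fails for $i=\pm\infty$]
Let $L$ and $K_0$ be concentric balls of radii $1$ and $\sqrt{1+\sigma^2}$. Let $B$ be a closed ball centered on $\partial K_0$ and disjoint from $L$, and let the convex body $K$ coincide with $K_0$ outside $B$. A chord touching $L$ cannot have both ends in $B$, so one of its parts has length $\sigma$. If $K$ is $K_0$ with a small cap cut off, then $\max(a,b)=\sigma$ for all these chords. If $K$ is the convex hull of $K_0$ and a nearby exterior point, then $\min(a,b)=\sigma$.
\end{example}

\begin{example}[Both orientations are needed in (\ref{F})]
The function $f(x)=|x|^2-\log x_1$ is strictly convex on $\{x_1>0\}$ and has compact sublevel sets. Take $C>\min f$, $L=\{f\le C\}$ and $K=\{f\le C+1\}$. Orient a supporting pair $(p,v)$ so that $z=v_1/p_1\ge0$, and put $g(s)=s-\log(1+s)$. Tangency gives $2p\cdot v=z$, so $f(p+tv)=C+t^2+g(zt)$. Thus $a=\rho(p,v)$ and $b=\rho(p,-v)$ are determined by
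$$a^2+g(za)=1=b^2+g(-zb).$$
Both are strictly decreasing functions of $z$ alone. Since $g(-s)>g(s)$ for $0<s<1$, we have $a>b$ when $z>0$. So the longer and the shorter part of a chord determine each other. Yet by (\ref{ell}) the bodies are not concentric homothetic ellipsoids.
\end{example}

\begin{example}[Theorem \ref{T3} fails for $i=1,0,-1$]
Let
$$f(x)=(|x|^2-2)^2-1-\varepsilon x_1 .$$
For small $\varepsilon>0$, the zero set of $f$ consists of two analytic hypersurfaces that are $C^2$-close to the spheres of radii $1$ and $\sqrt3$. They bound strictly convex bodies $L\subset\inte K$. For a supporting pair $(p,v)$, the polynomial $f(p+tv)$ has a double root at $t=0$. Computing its other coefficients gives
$$f(p+tv)=t^2\big((t+2p\cdot v)^2-(4-2|p|^2)\big).$$
Hence
$$\rho(p,v)+\rho(p,-v)=2\sqrt{4-2|p|^2},$$
independently of $v$. So every tangent section of $K$ has the contact point as an equichordal point. The chord length does depend on $p$, since otherwise $|p|$, and with it $p_1$, would be constant on $\partial L$. Thus $K$ and $L$ are not concentric balls. For $d=3$ this disproves \cite[Conjecture 2]{AAJM}. The curves involved are classical: the meridians are Cartesian ovals, and the tangent sections are lima\c{c}ons of Pascal.

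For $i=0$, take a ball $K$ and any convex body $L\subset\inte K$. For $i=-1$, use the configuration of Dandelin: $L$ is the unit ball and $K$ is the ellipsoid $\{|x|^2-1\le(1+\varepsilon x_1)^2\}$, $0<\varepsilon<1$. Then $1/\rho(p,\pm v)=(1\mp\varepsilon v_1)/(1+\varepsilon p_1)$, and the sum of these two numbers does not depend on $v$.
\end{example}

\end{document}
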